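\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{ques}[theorem]{Question}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\col}{\operatorname{col}}

\title{The Erd\H{o}s--Rothschild problem for chains, with any number of colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which families of subsets of $[n]$ have the most $r$-colourings without a monochromatic $k$-chain? Das, Glebov, Sudakov and Tran answered this for $r=2$ and $n\ge Ck^4\log k$, and for $(r,k)=(3,2)$ and large $n$. We answer it for every pair $(r,k)$ and all sufficiently large $n$.

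For $r\in\{2,3\}$ we show that the $k-1$ largest levels are optimal as soon as $n\ge k+C$, a range that is best possible up to the absolute constant $C$. For $r\ge4$ and $n\ge C(r(k-1))^7$, the optimal families are precisely the unions of $\lfloor (r(k-1)+1)/3\rfloor$ largest levels, except that two levels are needed when $(r,k)=(4,2)$ and $n$ is odd. This settles the three questions posed by those authors.
\end{abstract}

\section{Introduction}

A \emph{$k$-chain} is a sequence of sets $F_1\subsetneq\dots\subsetneq F_k$. Sperner~\cite{Spe} showed that a middle level is a largest subfamily of $2^{[n]}$ with no $2$-chain. Erd\H{o}s~\cite{Erd45} showed that the largest families with no $k$-chain are the unions of $k-1$ largest levels, whose size we denote by $m_{k-1}$. This paper solves the Erd\H{o}s--Rothschild problem attached to these two theorems.

\subsection{Erd\H{o}s--Rothschild problems}

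Erd\H{o}s and Rothschild~\cite{Erd74} asked for the $n$-vertex graphs with the most two-colourings of their edges that avoid monochromatic triangles. Yuster~\cite{Yus} proved that the largest triangle-free graph is optimal for $n\ge6$. Alon, Balogh, Keevash and Sudakov~\cite{ABKS} extended this, for large $n$, to all cliques and to three colours, and showed that it fails with four or more colours. Exact answers in the latter range are known in special cases; see Pikhurko and Staden~\cite{PS}.

The problem for chains was introduced by Das, Glebov, Sudakov and Tran~\cite{DGST}. An \emph{$(r,k)$-colouring} of $\mc F\subseteq2^{[n]}$ is an $r$-colouring of its members with no monochromatic $k$-chain. Let $\col(\mc F)$ be the number of these colourings, let $f(r,k;n)$ be the maximum of $\col(\mc F)$, and call $\mc F$ \emph{extremal} if it attains this maximum. Clearly $f(r,k;n)\ge r^{m_{k-1}}$.

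The two main theorems of~\cite{DGST} give equality when $r=2$ and $n\ge Ck^4\log k$, and when $(r,k)=(3,2)$ and $n$ is large. That paper also finds $\log f(r,k;n)$ asymptotically when $r\ge 3$ and $3\mid r(k-1)$. It ends with three questions.
\begin{enumerate}
\item Is the middle level extremal for $(r,k)=(4,2)$ and large even $n$?
\item Are the $k-1$ largest levels extremal for $r=3$, every $k\geq 3$ and large $n$?
\item Do the natural constructions give the asymptotics of $\log f(r,k;n)$ when $3\nmid r(k-1)$?
\end{enumerate}

The closest later work that we know of is by Spink and Tiba~\cite{ST}. They count the coloured subfamilies of $2^{[n]}$ that avoid given coloured chains, up to an error of $o\big(\binom n{\lfloor n/2\rfloor}\big)$ in the exponent. Li, McKinley and Park~\cite{LMP} obtained precise results on proper colourings of one particular family, the two middle levels, with an even number of colours. Neither paper identifies the extremal families.

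\subsection{Our results}

Our first theorem contains both main theorems of~\cite{DGST} and answers the second question.

\begin{theorem}\label{thm:few}
There is an absolute constant $C$ such that the following holds for $r\in\{2,3\}$, $k\ge2$ and $n\ge k+C$. Every $\mc F\subseteq2^{[n]}$ has at most $r^{m_{k-1}}$ $(r,k)$-colourings, with equality if and only if $\mc F$ is a union of $k-1$ largest levels.
\end{theorem}

The range is optimal up to the value of $C$. Indeed, let $n=k-1\ge2$, so that $m_{k-1}=2^n-1$. The full lattice has $(r-1)r^{2^n-1}$ colourings in which $\emptyset$ and $[n]$ differ. All of these are $(r,k)$-colourings, and there are others.

With more colours the extremal families do contain $k$-chains. Put $q=r(k-1)$ and $\ell=\lfloor(q+1)/3\rfloor$, let $M_1\ge M_2\ge\dots$ be the sizes of the levels of $2^{[n]}$, and define
\begin{equation}\label{eq:W}
W=3^{M_1+\dots+M_\ell}\cdot
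\begin{cases}
1&\text{if }q\equiv0\pmod3,\\
(4/3)^{M_1}&\text{if }q\equiv1\pmod3,\\
(2/3)^{M_\ell}&\text{if }q\equiv2\pmod3.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:many}
There is an absolute constant $C$ such that the following holds for $r\ge4$, $k\ge2$ and $n\ge Cq^7$. If $(r,k)=(4,2)$ and $n$ is odd, the only extremal family is the union of the two middle levels. In every other case, a family is extremal if and only if it is a union of $\ell$ largest levels. Moreover,
\[ W\le f(r,k;n)\le W\exp\big(2^ne^{-\sqrt n}\big). \]
\end{theorem}

This answers the first and third questions affirmatively. When $q\equiv1\pmod3$, the construction suggested in~\cite{DGST} uses $\lceil q/3\rceil$ levels. It has the right logarithmic order, but outside the exceptional case the extremal family has one level fewer.

Theorem~\ref{thm:few} is proved by an entropy argument. Entropy was applied to antichains by Kahn~\cite{Kahn}, and the idea of extending a monochromatic chain through many neighbours underlies the branching procedure of~\cite{DGST}. Theorem~\ref{thm:many} uses Sapozhenko's graph containers~\cite{Sap} (see~\cite{Gal} for an exposition and~\cite{JMP} for their use on antichains). As in~\cite{LMP}, we describe a colouring by a ground state together with its defects. In both proofs we average lists of colours over a random maximal chain, as is done in~\cite{ST}.

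\subsection{Organisation and notation}

Sections~\ref{sec:few} and~\ref{sec:many} prove Theorems~\ref{thm:few} and~\ref{thm:many} respectively, and neither relies on the other. Section~\ref{sec:end} lists two open problems.

Write $N_j=\binom nj$ and $N=\max_jN_j$. The part of a family $\mc H$ in level $j$ is $\mc H[j]$, and its \emph{density} is $|\mc H[j]|/N_j$. If $X\subset Y$ and $|Y|=|X|+1$, then $Y$ is an \emph{upper neighbour} of $X$, and $X$ is a \emph{lower neighbour} of $Y$. The upper and lower shadows of $\mc H$ are $\partial^+\mc H$ and $\partial^-\mc H$, and distance means Hamming distance.

Throughout, $X_0\subset X_1\subset\dots\subset X_n$ is a uniformly random maximal chain, independent of everything else. We call it \emph{the chain}. We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$. Logarithms are natural and implied constants are absolute.

\section{Two and three colours}\label{sec:few}

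The idea behind Theorem~\ref{thm:few} is to reveal a random colouring from the top down, giving each set the list of colours that are reasonably likely at its turn. Along the chain, a colour should lie in at most $k-1$ lists, and the best use of these places is to fill the $k-1$ largest levels completely. We shall show that the gain from exceeding $k-1$ places is a small fraction of the loss incurred by departing from this pattern.

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Put $D=n-k$, which we may assume to be large. Let $I=\{a,\dots,b\}$ be the interval with $|I|=k-1$ and $a+b\in\{n,n+1\}$, and let $\mc F^*$ be the union of the levels in $I$. Suppose $\col(\mc F)\ge r^{m_{k-1}}$. If $a+b=n+1$, then complementation swaps levels $a-1$ and $b$, so in this case we may assume $|\mc F[a-1]|\le|\mc F[b]|$. We shall prove that $\mc F=\mc F^*$.

Call level $j$, and the sets in it, \emph{high} if $n-j<D/4$. As $n-b\ge D/2$, no level up to $b$ is high. Put $\omega_j=rN_j/N_b$ for high $j$, and $\omega_j=N_j/N_b$ otherwise. Since $N_{i+1}/N_i\ge5/3$ for $i+1\le3n/8$, high levels have $\omega_j\le1/2$. Hence $\omega_j\ge1$ on $I$ and $\omega_j\le1$ off $I$. Moreover,
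\begin{equation}\label{eq:gap}
|\omega_j-1|\ge\frac k{4n}\ge\frac1{4D}\qquad\text{for }j\notin\{b,n-b\}.
\end{equation}
This follows from $N_{b+1}/N_b=1-\frac{2b+1-n}{b+1}$ and $N_{b-1}/N_b=1+\frac{2b-n-1}{n-b+1}$, as $2b-n\ge k-2$.

Let $\theta=(\log r)/r$. Because $r\le3$, we have $\log m<\theta m$ for integers $1\le m<r$. By continuity there are absolute constants $\delta\in(0,1/3)$ and $\kappa\in(0,\theta)$ such that a distribution on $[r]$ with exactly $m<r$ probabilities of size at least $\delta$ has entropy at most $\theta m-\kappa$.

Let $\vp$ be a uniformly random $(r,k)$-colouring of $\mc F$, and reveal it one set at a time, in a fixed order of non-increasing size. If $X\in\mc F$ is not high, let $L(X)$ consist of the colours whose conditional probability at $X$, given all earlier colours, is at least $\delta$. Call such an $X$ \emph{partial} if $L(X)\ne[r]$. Put $L(X)=\{\vp(X)\}$ for high $X\in\mc F$, and $L(X)=\emptyset$ for $X\notin\mc F$. The chain rule for entropy gives
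\begin{equation}\label{eq:entropy}
\log\col(\mc F)\le N_b\sum_j\omega_j\Big(\theta\,\bE|L(X_j)|-\kappa\,\bP(X_j\text{ is partial})\Big).
\end{equation}

For a colour $c$, let $x_j^c=\one[c\in L(X_j)]$ and $s_c=\sum_jx_j^c$. Define the \emph{loss} $\Lambda$ and the \emph{excess} $\Xi$ by
\begin{align*}
\Lambda&=\sum_c\bE\Big[\sum_j|\omega_j-1|\,|x_j^c-\one_I(j)|+(k-1-s_c)_+\Big]+\sum_j\omega_j\,\bP(X_j\text{ is partial}),\\
\Xi&=\sum_c\bE\,(s_c-k+1)_+.
\end{align*}
Since $\sum_j\omega_j(\one_I(j)-x_j^c)=\sum_j|\omega_j-1||x_j^c-\one_I(j)|+(k-1-s_c)$, inequality~\eqref{eq:entropy} yields
\begin{equation}\label{eq:main}
\log\col(\mc F)\le m_{k-1}\log r-N_b(\kappa\Lambda-\theta\Xi).
\end{equation}
We also note that
\begin{equation}\label{eq:partial}
\sum_j\bP(X_j\text{ is partial})\le\Lambda.
\end{equation}
Indeed, when $\omega_j<1$, a partial set $X_j$ has a non-empty list, and so contributes at least $(1-\omega_j)+\omega_j$ to the loss.

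Let $\xi$ be the expected number of members of $\mc F\setminus\mc F^*$ on the chain, and let $\eps=\kappa/(100\theta)$. We need two claims, which are proved below.

\begin{claim}\label{cl:excess}
$\Xi\le30\eps\Lambda+O(e^{-\delta\eps D/4})\,\xi$.
\end{claim}

\begin{claim}\label{cl:xi}
$\xi=O(D^2)(\Lambda+\Xi)$.
\end{claim}

For large $D$ the claims give $\Xi\le50\eps\Lambda=\kappa\Lambda/(2\theta)$. Since $\col(\mc F)\ge r^{m_{k-1}}$, inequality~\eqref{eq:main} forces $\Lambda=0$. Then $\Xi=\xi=0$, so $\mc F\subseteq\mc F^*$. As $\col(\mc F)\le r^{|\mc F|}$, we conclude that $\mc F=\mc F^*$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:excess}]
Fix a colour $c$ and write $x_j=x_j^c$. For $X\subseteq[n]$, let $h(X)$ be the largest number of sets in a chain of colour $c$ lying strictly above $X$. Let $\rho(j)=|\{i\in I:i>j\}|$.

The chain is of the \emph{first type} if $X_j\in\mc F$ for some $j<a$. In that case let $\tau$ be the least such $j$, and let $g=h$. Otherwise it is of the \emph{second type}, and we put $\tau=a-1$ and $g(X)=\max\{h(X),\rho(|X|)\}$. The sets $X_0,\dots,X_{j-1}$ determine whether $j>\tau$ and, if so, the type. For $j>\tau$ and both types,
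\begin{equation}\label{eq:step}
g(X_{j-1})\ge g(Y)+\one[\vp(Y)=c]\quad\text{for every upper neighbour $Y$ of }X_{j-1},
\end{equation}
where the indicator is $0$ if $Y\notin\mc F$.

We have $g(X_\tau)+x_\tau\le k-1$. Indeed, $g\le k-1$ always. If $x_\tau=1$, then the chain is of the first type, and some $(r,k)$-colouring agrees with $\vp$ above $X_\tau$ and gives $X_\tau$ the colour $c$, so $h(X_\tau)\le k-2$.

For $j>\tau$ put $w_j=g(X_{j-1})-g(X_j)-x_j\ge-1$, and put $w_j=0$ for $j\le\tau$. Let $w^\pm=\sum_j(w_j)_\pm$. As $g(X_n)=0$, telescoping gives $w^+-w^-\le k-1-s_c$. Therefore
\begin{equation}\label{eq:tele}
(s_c-k+1)_+\le w^-\qquad\text{and}\qquad w^+\le w^-+(k-1-s_c)_+.
\end{equation}

Call step $j>\tau$ \emph{active} if the chain is of the first type, or if $X_j\in\mc F$ and $g(X_j)\ge\rho(j-1)$. Suppose that step $j$ is active and the chain avoids $\mc F\setminus\mc F^*$. Then $j\in I$ and $g(X_j)>\rho(j)\ge\sum_{i>j}x_i$, so $\sum_{i>j}w_i\ge1$. Hence
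\begin{equation}\label{eq:active}
\bP(\text{step $j$ is active})\le\xi+\bE w^+.
\end{equation}

If level $j$ is high, then $w_j\ge0$ by~\eqref{eq:step}. For the other levels we show that, with $d=n-j+1\ge D/4$,
\begin{equation}\label{eq:onestep}
\bE(w_j)_-\le\frac2{\delta d}\,\bE(w_j)_++4\eps\,\bP(X_j\text{ is partial})+2e^{-\delta\eps d}\,\bP(\text{step $j$ is active}).
\end{equation}
Condition on $X_0,\dots,X_{j-1}$, with $j>\tau$, and on the colours of all sets of size greater than $j$. Then $X_j$ is uniform among the $d$ upper neighbours of $X_{j-1}$, and $g$ is known on these neighbours. Let $H$ be its largest value there, and let $\mc T$ be the family of upper neighbours $Y\in\mc F$ with $g(Y)=H$.

Let $E$ be the event that some member of $\mc T$ gets colour $c$, and let $Q$ count the $Y\in\mc T$ with $c\in L(Y)$. By~\eqref{eq:step}, $w_j=-1$ is possible only if $E$ fails, $X_j\in\mc T$ and $x_j=1$. Thus
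\[ \bE(w_j)_-\le\bE[Q\one_{\overline E}]/d. \]

\medskip\noindent\emph{Case 1: $|\mc T|\le d/2$.} Splitting $E$ according to the first member of $\mc T$ to get colour $c$, we find
\[ \bP(E)\ge\delta\sum_{Y\in\mc T}\bP\big(c\in L(Y),\text{ and no earlier member of $\mc T$ has colour }c\big)\ge\delta\,\bE[Q\one_{\overline E}]. \]
If $E$ holds, then $g(X_{j-1})\ge H+1$, so $w_j\ge1$ whenever $X_j\notin\mc T$. Hence $\bE(w_j)_+\ge\bP(E)/2$, and the first term on the right of~\eqref{eq:onestep} suffices.

\medskip\noindent\emph{Case 2: $|\mc T|>d/2$.} If the chain is of the second type and $H<\rho(j-1)$, then $g(X_{j-1})>H$ and $w_j\ge0$. So we may assume that step $j$ is active whenever $X_j\in\mc T$, which has probability more than $1/2$.

Each set counted by $Q$ has conditional probability at least $\delta$ of getting colour $c$ at its turn. Therefore $\bP(\overline E,\ Q\ge\eps d)\le(1-\delta)^{\eps d}$. If $Q<\eps d$, then more than $d/4$ members of $\mc T$ are partial. It follows that
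\[ \bE(w_j)_-\le e^{-\delta\eps d}+\eps\,\bP(Q<\eps d)\le e^{-\delta\eps d}+4\eps\,\bP(X_j\text{ is partial}). \]
This completes the proof of~\eqref{eq:onestep}.

\medskip
Let $\gamma=\sum_{d\ge D/4}2e^{-\delta\eps d}=O(e^{-\delta\eps D/4})$. For large $D$ we have $8/(\delta D)+\gamma\le\eps$. Summing~\eqref{eq:onestep} over $j$, and using~\eqref{eq:partial}, \eqref{eq:active} and~\eqref{eq:tele}, we obtain
\[ \bE w^-\le\eps\,\bE w^++4\eps\Lambda+\gamma\xi\le\eps\,\bE w^-+5\eps\Lambda+\gamma\xi. \]
So $\bE(s_c-k+1)_+\le\bE w^-\le10\eps\Lambda+2\gamma\xi$, and we sum over the at most three colours.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:xi}]
By~\eqref{eq:gap}, the levels other than $n-b$ contribute at most $4D\Lambda$ to $\xi$. This suffices if $n-b\in I$, so assume $n-b=a-1$. Let $\alpha\le\beta$ be the densities of $\mc F[a-1]$ and $\mc F[b]$. It remains to bound $\alpha$.

Let $\zeta$ be the probability that $\mc F$ contains both or neither of $X_{a-1}$ and $X_b$. When this happens, either the chain contains a partial set, or $x_j^1\ne\one_I(j)$ for some $j\notin\{a-1,b\}$, or $s_1\ne k-1$. Thus $\zeta\le(4D+2)\Lambda+\Xi$.

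Call two $(a-1)$-sets \emph{adjacent} if they are at distance two. Take a uniformly random adjacent pair and a uniformly random $b$-set containing both. Each set of the pair, together with the $b$-set, is distributed as $(X_{a-1},X_b)$. So the probability that exactly one set of the pair lies in $\mc F$ is at most $2\zeta$.

Now join two independent uniform $(a-1)$-sets by a random shortest path of adjacent sets. It has at most $a-1\le D$ steps and, given its length, each step is a uniform adjacent pair. Hence $\alpha(1-\alpha)\le D\zeta$. Also $2\alpha\le\alpha+\beta\le1+\zeta$, so $\zeta>1/2$ or $\alpha\le3/4$. Either way $\alpha\le4D\zeta$, and the claim follows.
\end{proof}

\section{Four or more colours}\label{sec:many}

In this section we prove Theorem~\ref{thm:many}, so we assume that $n$ is large and $q\le n^{1/7}$.

We split each colour into $k-1$ antichains, and assign each of the resulting $q$ antichains to a level. Competing assignments can differ by only about $N/n$ in the exponent, so we must count the departures from an assignment very accurately. Proposition~\ref{prop:count} does this. We apply it once to the whole lattice and once near a single set.

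\subsection{Templates and defects}

A \emph{profile} is a vector $(b_0,\dots,b_n)$ of non-negative integers with sum at most $q$. Its \emph{weight} is $\prod_j\max(1,b_j)^{N_j}$. Let $W_q$ be the largest weight, and call the profiles attaining it \emph{optimal}. The $q$ largest levels have size $(1-O(q^2/n))N\ge0.99N$.

\begin{lemma}\label{lem:profile}
Let $2\le q\le n^{1/7}$. The optimal profiles are obtained by placing the sequence $(3,\dots,3)$, $(4,3,\dots,3)$ or $(3,\dots,3,2)$ with sum $q$ on largest levels, in non-increasing order of level size. The only further optimal profile is $(2,2)$ on the two middle levels, when $q=4$ and $n$ is odd. Every other profile has weight at most $W_qe^{-N/(10n)}$. If $q\ge3$, then $W_{q-1}\le W_qe^{-N/5}$.
\end{lemma}

In particular, $W_q$ is the number $W$ in~\eqref{eq:W}. We prove Lemma~\ref{lem:profile}, and Lemma~\ref{lem:iso} below, in Subsection~\ref{sub:lemmata}.

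The \emph{labels} are the $q$ pairs $\sigma=(c,i)\in[r]\times[k-1]$, and $c$ is the colour of $\sigma$. A \emph{labelling} of a family gives each member a label, so that every label class $\mc A_\sigma$ is an antichain. Forgetting the second coordinates yields an $(r,k)$-colouring. Conversely, every $(r,k)$-colouring $\vp$ has a \emph{canonical labelling}. It gives $X$ the label $(\vp(X),i)$, where $i$ is the number of sets in a longest monochromatic chain with top $X$.

A \emph{template} is a map $p$ from the labels to $\{0,\dots,n\}$. Its profile is given by $b_j=|p^{-1}(j)|$, and $\mc F_p$ denotes the union of the levels in its image.

List the labels so that their colours run cyclically through $[r]$, and cut the list into blocks whose lengths are the non-zero entries of an optimal profile. These lengths are at most $4\le r$, so each block has distinct colours. This gives a template $p$ with $\col(\mc F_p)\ge W$. Hence $f(r,k;n)\ge W$.

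We next measure how far a single antichain $\mc A$ is from lying in a level $p$. Define
\begin{align*}
\mc G^-&=\{X:|X|\le p,\ X\text{ strictly contains a member of }\mc A\},\\
\mc V^-&=\{X:|X|<p,\ \text{all upper neighbours of $X$ lie in }\mc G^-\}.
\end{align*}
Define $\mc G^+$ and $\mc V^+$ dually, reversing all inclusions and inequalities. The members of $\Gamma=\mc G^-\cup\mc V^-\cup\mc G^+\cup\mc V^+$ are the \emph{defects}. The following facts, and their duals, are immediate.
\begin{itemize}
\item Every member of $\mc A\cup\mc G^-$ below level $p$ lies in $\mc V^-$, and $\mc G^-=\partial^+\mc V^-$.
\item The families $\mc A$, $\mc G^-$ and $\mc G^+$ are pairwise disjoint.
\end{itemize}

For a family $\mc H$, let $\|\mc H\|=\sum_{X\in\mc H}N/N_{|X|}\ge|\mc H|$. This is $N$ times the expected number of members of $\mc H$ on the chain. A \emph{jump} is a set in $\mc G^-$ together with a lower neighbour outside $\mc V^-$, or a set in $\mc G^+$ together with an upper neighbour outside $\mc V^+$. The \emph{roughness} $t$ is $N$ times the expected number of jumps on the chain. Thus
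\[ t=\|\mc G^-\|-\|\mc V^-\|+\|\mc G^+\|-\|\mc V^+\|, \]
and there are at most $nt$ jumps. Putting $\mc B=\big(\mc V^-\cup\mc V^+\cup\binom{[n]}p\big)\setminus(\mc G^-\cup\mc G^+)$, we have
\begin{equation}\label{eq:B}
\mc A\subseteq\mc B\qquad\text{and}\qquad\|\mc B\|=N-t.
\end{equation}
We say that $p$ is \emph{balanced} for $\mc A$ if $\mc V^-[p-1]$ and $\mc V^+[p+1]$ have density at most $1/2$. A level that does not exist imposes no condition.

\begin{lemma}\label{lem:iso}
Every antichain has a balanced level. If $p$ is balanced, then $\Gamma$ has density at most $2nt/N$ in every level, and $|\Gamma|\le4n^{3/2}t$. If in addition $n/3\le p\le2n/3$ and $\Gamma\ne\emptyset$, then $t\ge n/12$.
\end{lemma}

Given a labelling and a template $p$, we apply these definitions to each pair $(\mc A_\sigma,p(\sigma))$. We then write $\Gamma=\bigcup_\sigma\Gamma_\sigma$ and $t=\sum_\sigma t_\sigma$, and call $p$ balanced if every $p(\sigma)$ is. A labelled set $X\notin\Gamma$ always has a label in $p^{-1}(|X|)$.

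\begin{prop}\label{prop:count}
Let $p$ be a template, let $T\ge n/12$, and let $\mc H,\mc R\subseteq2^{[n]}$ with $|\mc R|\le n^7T$. The number of labellings of $\mc H$ for which $p$ is balanced, $\Gamma\subseteq\mc R$ and $T\le t<2T$ is at most $W\exp(-Tn^{-4/9})$.
\end{prop}

\subsection{Counting the colourings}

We first deduce Theorem~\ref{thm:many} from Proposition~\ref{prop:count}. Fix an extremal family $\mc F$, so that $\col(\mc F)\ge W$, and let $J$ be the set of levels that meet $\mc F$. For each $(r,k)$-colouring of $\mc F$, fix a balanced template for its canonical labelling. The defects and roughness of the colouring are taken with respect to this template. There are at most $(n+1)^q$ templates.

Call a template \emph{good} if its profile is optimal, labels sent to the same level have distinct colours, and its image is contained in $J$. Probabilities in this subsection refer to a uniformly random $(r,k)$-colouring of $\mc F$.

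\begin{claim}\label{cl:global}
The template is good with probability at least $1-2e^{-N/n^4}$.
\end{claim}

\begin{proof}
We always have $t\le qN$ by~\eqref{eq:B}. Apply Proposition~\ref{prop:count} with $\mc H=\mc F$ and $\mc R=2^{[n]}$, and sum over all templates and all $T=2^iN/n^3\le qN$ with $i\ge0$. This shows that at most $We^{-N/n^4}$ colourings have $t\ge N/n^3$. By Lemma~\ref{lem:iso}, the others have at most $4N/n^{3/2}$ defects.

Let $K_j$ be the set of colours of the labels in $p^{-1}(j)$. By choosing the defects and their colours first, we see that for $0<y\le2^n$ the number of colourings with template $p$ and at most $y$ defects is at most
\begin{equation}\label{eq:crude}
(er2^n/y)^y\prod_{j\in J}\max(1,|K_j|)^{N_j}.
\end{equation}
For $y=4N/n^{3/2}$, the first factor is $\exp(O(Nn^{-3/2}\log n))$.

If $p$ is not good, then the product in~\eqref{eq:crude} is at most $We^{-N/(10n)}$. For a non-optimal profile this is Lemma~\ref{lem:profile}. For an optimal one, a repeated colour or a level outside $J$ costs a factor of at least $(4/3)^{0.99N}$. Summing over the templates proves the claim.
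\end{proof}

\begin{claim}\label{cl:local}
For every $Z\subseteq[n]$, with probability at least $1-e^{-2\sqrt n}$ the template is good and $Z$ is not a defect.
\end{claim}

\begin{proof}
Fix a good template $p$. Its image lies in $[n/3,2n/3]$. Consider a colouring with template $p$, canonical labelling $\psi$ and $Z\in\Gamma$. Join two defects if their distance is at most $6$, let $\Gamma_0$ be the component of $Z$, and let $\Gamma_1=\Gamma\setminus\Gamma_0$.

Choose a maximal subfamily $\mc N\subseteq\Gamma_0$ that contains $Z$ and has all pairwise distances at least $7$. Let $\mc R$ consist of the sets within distance $6$ of $\mc N$. Then $\mc R\cap\Gamma=\Gamma_0$.

\medskip\noindent\emph{Separating the defects.} Fix $i\in\{0,1\}$ and a label $\sigma$. Let $\mc A'$ be the union of $\mc A_\sigma\cap\Gamma_i$ and any subfamily of $\binom{[n]}{p(\sigma)}\setminus\Gamma_i$. We claim that $\mc A'$ is an antichain, and that its families $\mc G^\pm,\mc V^\pm$ are those of $\mc A_\sigma$ intersected with $\Gamma_i$.

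Indeed, suppose $X\in\mc A_\sigma$, $X\subsetneq Y$ and $|Y|\le p(\sigma)$. All sets between $X$ and $Y$ are defects, so $X$ and $Y$ lie in the same part. This gives the assertion for $\mc G^-$. It follows for $\mc V^-$, since a member of $\mc V^-$ lies in the same part as its upper neighbours. The families $\mc G^+$ and $\mc V^+$ are dual. Finally, the added sets avoid the new $\mc G^-\cup\mc G^+$, so $\mc A'$ is an antichain.

To label a set $X\in\mc F_p$ \emph{freely} is to give it any label from $p^{-1}(|X|)$. We have shown the following.
\begin{itemize}
\item[(a)] Keeping $\psi$ on $\mc F\cap\mc R$ and labelling $\mc F_p\setminus\mc R$ freely gives a labelling. For this labelling $p$ is balanced, the defects are exactly $\Gamma_0$, and the roughness $t_0$ does not depend on the free choices.
\item[(b)] Keeping $\psi$ on $\mc F\setminus\mc R$ and labelling $\mc F_p\cap\mc R$ freely gives a labelling.
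\end{itemize}
By Lemma~\ref{lem:iso}, $t_0\ge n/12$ and $|\Gamma_0|\le4n^{3/2}t_0$. Choose $T=2^in/12$, with $i\ge0$ an integer, such that $T\le t_0<2T$.

\medskip\noindent\emph{Counting the choices of $\mc N$.} In a labelling from (a), the ball of radius $3$ around any defect contains at least $n^2/20$ defects or jumps in total. To see this, we may assume by duality that the defect is within distance $1$ of some $X\in\mc V^-_\sigma$. If $|X|\le p(\sigma)-2$, then all supersets of $X$ of size $|X|+2$ are defects. If $|X|=p(\sigma)-1$, consider the at least $(n/3)(n/3-1)$ sets $X'\ne X$ that share an upper neighbour with $X$. Each of them either lies in $\mc V_\sigma^-$ or forms a jump with that neighbour.

The balls of radius $3$ around the members of $\mc N$ are disjoint, so
\[ |\mc N|\le20(|\Gamma_0|+nt_0)/n^2=O(T/\sqrt n). \]
In particular $|\mc R|\le(n+1)^6|\mc N|\le n^7T$. Moreover, $\mc N$ is connected when sets at distance at most $18$ are joined. Traversing a spanning tree from $Z$, we see that for given $T$ there are at most $(n+1)^{O(T/\sqrt n)}$ choices for $\mc N$.

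\medskip\noindent\emph{Using extremality.} Fix $p$, $T$ and $\mc N$, and hence $\mc R$, and consider only the colourings with these data. Put $W_{\mc R}=\prod_{X\in\mc F_p\cap\mc R}b_{|X|}$. By (a), each restriction $\psi|_{\mc F\cap\mc R}$ extends in $W/W_{\mc R}$ ways to a labelling of $(\mc F\cap\mc R)\cup(\mc F_p\setminus\mc R)$ that is counted by Proposition~\ref{prop:count}. So at most $W_{\mc R}\exp(-Tn^{-4/9})$ restrictions occur.

Now fix one restriction. By (b), and since $p$ is good, each colouring with this restriction yields $W_{\mc R}$ different $(r,k)$-colourings of $(\mc F\setminus\mc R)\cup(\mc F_p\cap\mc R)$. Different colourings yield disjoint collections, as they differ outside $\mc R$. Since $\mc F$ is extremal, the restriction occurs with probability at most $1/W_{\mc R}$.

Altogether, the probability that the template is good and $Z\in\Gamma$ is at most
\[ (n+1)^q\sum_{T=2^in/12,\ i\geq 0}\exp\Big(O(Tn^{-1/2}\log n)-Tn^{-4/9}\Big)\le\exp(-n^{5/9}/30). \]
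Together with Claim~\ref{cl:global}, this gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
If $Z\in\mc F$ is not a defect, then $|Z|$ lies in the image of the template. Apply Claim~\ref{cl:local} to one member of $\mc F$ from each level in $J$. We find that with probability at least $1-(n+1)e^{-2\sqrt n}$ the template is good and has image exactly $J$. In particular, $J$ is the support of an optimal profile.

Suppose that $Z\notin\mc F$ and $|Z|\in J$. With probability more than $1/2$, the template $p$ is good, has image $J$, and $Z$ is not a defect. In that event $Z$ is incomparable with all members of $\mc A_\sigma$ for every $\sigma\in p^{-1}(|Z|)$, so the colouring extends to $Z$ in at least two ways. Hence $\col(\mc F\cup\{Z\})>\col(\mc F)$, a contradiction. So $\mc F$ is the union of the levels in $J$.

Outside the exceptional case, Lemma~\ref{lem:profile} shows that $\mc F$ is a union of $\ell$ largest levels. There are at most two such unions. If there are two, then complementation swaps them, so both are extremal.

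In the exceptional case, $\mc F$ consists of one or both middle levels. One level has $4^N$ colourings. The two levels have at least $2\cdot4^N$, since we may use the colours $\{1,2\}$ on either level and $\{3,4\}$ on the other. So $\mc F$ consists of both.

Finally, by Claim~\ref{cl:local} and Markov's inequality, at least half of the colourings have at most $y=2^{n+1}e^{-2\sqrt n}$ defects. Now~\eqref{eq:crude} gives
\[ \col(\mc F)\le2(n+1)^q\,e^{O(y\sqrt n)}\,W\le W\exp\big(2^ne^{-\sqrt n}\big).\qedhere \]
\end{proof}

\subsection{Building the containers}

It remains to prove Proposition~\ref{prop:count} and the two lemmata. The next lemma applies Sapozhenko's two-step approximation~\cite{Sap,Gal} to each pair of consecutive levels. For a family $\mc C$, define
\[ \beta(\mc C)=N\,\bE\big(|\mc C\cap\{X_0,\dots,X_n\}|-1\big)_+, \]
so that $\|\mc C\|\le N+\beta(\mc C)$.

\begin{lemma}\label{lem:container}
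Every antichain $\mc A$ with a balanced level $p$ has a \emph{certificate} consisting of eight families. These have total size $O(tn^{-1/2}\log n)$, and all their members are within distance $2$ of $\Gamma$. The certificate and $p$ alone determine families $\mc C$, $\widehat{\mc G}^-$ and $\widehat{\mc G}^+$ such that
\[ \widehat{\mc G}^\pm\subseteq\mc G^\pm,\qquad\mc B\cup(\mc G^-\setminus\widehat{\mc G}^-)\cup(\mc G^+\setminus\widehat{\mc G}^+)\subseteq\mc C,\qquad\beta(\mc C)=O(t/\sqrt n). \]
\end{lemma}

\begin{proof}
We construct four families $\mc T_1,\dots,\mc T_4$ for the levels up to $p$; the other four are dual. Fix $1\le j\le p$, and write $\mc V=\mc V^-[j-1]$ and $\mc G=\mc G^-[j]=\partial^+\mc V$. We shall find $\widehat{\mc V}\supseteq\mc V$ and $\widehat{\mc G}\subseteq\mc G$ in the same two levels, with few \emph{bad pairs}. A bad pair is a set in $\widehat{\mc V}$ together with an upper neighbour outside $\widehat{\mc G}$.

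If $j\notin[n/3,2n/3]$, put all of $\mc V$ into $\mc T_3$, and take $\widehat{\mc V}=\mc V$ and $\widehat{\mc G}=\mc G$. There are no bad pairs. By Lemma~\ref{lem:iso}, these values of $j$ add at most $te^{-\Omega(n)}$ sets to the certificate.

Now let $n/3\le j\le2n/3$, so that all degrees between the two levels are at least $n/3$. Let $e_j$ be the number of jumps between them, and put $z_j=e_j/n+|\mc G|/n^3$. Each of these jumps lies on the chain with probability $1/(jN_j)$. Together with Lemma~\ref{lem:iso}, this gives
\begin{equation}\label{eq:z}
\sum_jz_j\le\sum_jz_jN/N_j=O(t).
\end{equation}

\medskip\noindent\emph{First approximation.} All but at most $6e_j/n$ sets $Y\in\mc G$ have at least half of their lower neighbours in $\mc V$. For each such $Y$ there are at least $(n/6)(n/3-1)\ge n^2/20$ sets $Y'\in\mc G$ with $Y\cap Y'\in\mc V$. Put each member of $\mc G$ into $\mc T_1$ independently with probability $\pi=60n^{-2}\log n$, and let
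\[ \mc T_2=\partial^-\mc T_1\setminus\mc V,\qquad\mc G_0=\partial^+(\partial^-\mc T_1\setminus\mc T_2)\subseteq\mc G. \]
Each $Y$ as above lies outside $\mc G_0$ with probability at most $e^{-\pi n^2/20}=n^{-3}$. By Markov's inequality, some outcome has $|\mc T_1|\le4\pi|\mc G|$, $|\mc T_2|\le4\pi e_j$ and $|\mc G\setminus\mc G_0|=O(z_j)$. Fix such an outcome.

\medskip\noindent\emph{Second approximation.} Start with $\mc G_1=\mc G_0$. While some $X\in\mc V$ has at least $\sqrt n$ upper neighbours outside $\mc G_1$, add $X$ to $\mc T_3$ and its upper neighbours to $\mc G_1$. This takes $O(z_j/\sqrt n)$ steps, and $\mc G_1\subseteq\mc G$ throughout.

Let $\mc V_1\supseteq\mc V$ consist of the $(j-1)$-sets with fewer than $\sqrt n$ upper neighbours outside $\mc G_1$. Each member of $\mc V_1\setminus\mc V$ lies in at least $n/4$ jumps, so $|\mc V_1\setminus\mc V|=O(z_j)$.

Start with $\widehat{\mc V}=\mc V_1$. While some $j$-set $Y\notin\mc G$ has at least $\sqrt n$ lower neighbours in $\widehat{\mc V}$, add $Y$ to $\mc T_4$ and delete these neighbours from $\widehat{\mc V}$. No member of $\mc V$ is deleted, so this also takes $O(z_j/\sqrt n)$ steps. Finally, let $\widehat{\mc G}\subseteq\mc G$ consist of $\mc G_1$ and all $j$-sets with at least $\sqrt n$ lower neighbours in $\widehat{\mc V}$.

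The families $\widehat{\mc V}$ and $\widehat{\mc G}$ are determined by $\mc T_1,\dots,\mc T_4$. Every set lies in fewer than $\sqrt n$ bad pairs between the two levels, and every bad pair meets $(\widehat{\mc V}\setminus\mc V)\cup(\mc G\setminus\widehat{\mc G})$. So there are $O(z_j\sqrt n)$ bad pairs.

\medskip\noindent\emph{Assembling the levels.} Take the union of each $\mc T_i$ over all $j$; the size of a member identifies its $j$. All these sets are within distance $2$ of $\Gamma$. By~\eqref{eq:z}, $\sum_je_j\le nt$ and $|\Gamma|\le4n^{3/2}t$, their number is $O(tn^{-1/2}\log n)$. By~\eqref{eq:z} again, the expected number of bad pairs on the chain is $O(t/(N\sqrt n))$.

Let $\widehat{\mc V}^-$ be the union of the families $\widehat{\mc V}$. Let $\widehat{\mc G}^-\subseteq\mc G^-$ consist of the sets of size at most $p$ that contain a member of some $\widehat{\mc G}$. Define $\widehat{\mc V}^+$ and $\widehat{\mc G}^+$ dually, and set
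\[ \mc C=\Big(\widehat{\mc V}^-\cup\widehat{\mc V}^+\cup\tbinom{[n]}p\Big)\setminus\big(\widehat{\mc G}^-\cup\widehat{\mc G}^+\big). \]
The required inclusions follow from $\mc V^\pm\subseteq\widehat{\mc V}^\pm$ and the disjointness of $\mc G^-$ and $\mc G^+$.

To bound $\beta(\mc C)$, discard from the chain the member of $\widehat{\mc V}^\pm$ in each bad pair on it. If a remaining $X_i\in\mc C$ has $i<p$, then $X_{i+1},\dots,X_p\in\widehat{\mc G}^-$. If it has $i>p$, then $X_p,\dots,X_{i-1}\in\widehat{\mc G}^+$. As $\mc C$, $\widehat{\mc G}^-$ and $\widehat{\mc G}^+$ are pairwise disjoint, at most one member of $\mc C$ remains. Hence $\beta(\mc C)=O(t/\sqrt n)$.
\end{proof}

The division into cases in the next proof is adapted from Sapozhenko's reconstruction argument.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Apply Lemma~\ref{lem:container} to every label class of a labelling under consideration. Together the certificates form a subset of size $O(Tn^{-1/2}\log n)$ of a fixed set of size at most $8q(n+1)^2|\mc R|\le n^{10}T$. So there are $\exp(O(Tn^{-1/2}\log^2n))$ possibilities for them.

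Put $u=T/q$ and $\gamma=1/(2400q\log n)$. Some label $\sigma$ has $t_\sigma\ge u$. Fix this label and all the certificates. We shall show that at most
\begin{equation}\label{eq:goal}
3W\exp\big(O(T/\sqrt n)-\gamma u/(10q)\big)
\end{equation}
labellings correspond to these choices. This suffices, because $q\le n^{1/7}$ gives $\gamma u/q=\Omega(Tn^{-3/7}/\log n)$, while $3/7<4/9<1/2$ and $T\ge n/12$.

Let $L(X)=\{\sigma':X\in\mc C_{\sigma'}\}$ for $X\in\mc H$, and $L(X)=\emptyset$ otherwise. By~\eqref{eq:B}, all the labellings in question lie in $\Psi=\prod_{X\in\mc H}L(X)$. Put $\beta=\sum_{\sigma'}\beta(\mc C_{\sigma'})=O(T/\sqrt n)$, and note that $\beta\le\gamma u$. Let $\mc C^*$ consist of the sets $X\in\mc C_\sigma\cap\mc H$ with $N_{|X|}\ge N/10$, and let $\mu$ be $N$ times the probability that the chain misses $\mc C^*$.

We claim that
\begin{equation}\label{eq:Psi}
\log|\Psi|\le\bE\sum_jN_j\log\max(1,|L(X_j)|)\le\log W+\beta-\mu/10.
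\end{equation}
The first inequality is clear. For the second, delete all but one occurrence of each label from the lists along the chain. Each deletion lowers the sum by at most $N$. Afterwards the list sizes form a profile, so the sum is at most $\log W$.

If the chain misses $\mc C^*$, we also delete any remaining occurrence of $\sigma$, which lowers the sum by at most $N/10$. What is left is at most $\log W_{q-1}\le\log W-N/5$. This proves~\eqref{eq:Psi}.

If $\mu\ge\gamma u$, then~\eqref{eq:Psi} implies~\eqref{eq:goal}. So assume $\mu<\gamma u$. Since $\|\mc C^*\|\ge N-\mu$, we have
\begin{equation}\label{eq:rest}
|\mc C_\sigma\setminus\mc C^*|\le\|\mc C_\sigma\|-\|\mc C^*\|\le\beta+\mu<2\gamma u.
\end{equation}
Choose $\psi\in\Psi$ uniformly at random. The sets in $\mc H$ receive independent labels, and each member of $\mc C^*$ receives $\sigma$ with probability at least $1/q$. We bound the probability that $\psi$ is one of our labellings. From now on $\mc G^\pm$, $\widehat{\mc G}^\pm$ and $\mc B$ refer to the label $\sigma$.

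\medskip\noindent\emph{Case 1: $|\mc G^-\cap\mc C^*|\ge\gamma u$ or $|\mc G^+\cap\mc C^*|\ge\gamma u$.} Reveal $\psi$ from the bottom up. Whether a set lies in $\mc G^-$ is known before its label is revealed, and in a labelling no member of $\mc G^-$ gets the label $\sigma$. So the first alternative has probability at most $(1-1/q)^{\gamma u}$. The second is dual, and this case has probability at most $2e^{-\gamma u/q}$.

\medskip\noindent\emph{Case 2: both intersections have fewer than $\gamma u$ members.} By Lemma~\ref{lem:container} and~\eqref{eq:rest}, each of $\mc G^\pm\setminus\widehat{\mc G}^\pm$ is a subfamily of $\mc R$ of size at most $3\gamma u$. The number of choices for these two families is at most
\[ \big(en^7T/(3\gamma u)\big)^{6\gamma u}\le n^{48\gamma u}=e^{u/(50q)}. \]
Each choice determines $\mc G^\pm$, hence $\mc V^\pm$ and $\mc B$. By~\eqref{eq:B} and the definition of $\mc C^*$,
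\[ |\mc C^*\setminus\mc B|\ge\tfrac1{10}\|\mc C^*\setminus\mc B\|\ge\tfrac1{10}(t_\sigma-\mu)\ge u/20. \]
No member of $\mc C^*\setminus\mc B$ may receive the label $\sigma$. So this case has probability at most $e^{u/(50q)-u/(20q)}\le e^{-\gamma u/q}$.

\medskip
Multiplying the total probability by $|\Psi|\le We^\beta$ gives~\eqref{eq:goal}.
\end{proof}

\subsection{Proofs of the lemmata}\label{sub:lemmata}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Let $P(b)=\prod_j\max(1,b_j)$. A profile has logarithmic weight at most $N\log P(b)$. If it is supported on the $q$ largest levels, this bound is attained up to $O(q^3N/n)$.

Regard entries equal to $1$ as unused units. We can increase $P(b)$ by a factor of at least $9/8$ in each of the following situations.
\begin{itemize}
\item An entry $x\ge5$ can be replaced by $3$ and $x-3$.
\item An unused unit can be added to an entry in $\{2,3,4\}$. If all units are unused, two of them can form an entry $2$.
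\item The entries $(2,2,2)$ or $(2,4)$ can be replaced by $(3,3)$, and $(4,4)$ by $(3,3,2)$.
\end{itemize}
Profiles admitting such a move therefore have weight at most $W_qe^{-N/10}$. The remaining profiles have sum $q$, and their non-zero entries are threes together with nothing, one $2$, one $4$, or two $2$s.

For these profiles the logarithmic weight is
\[ \sum_{i=2}^4\log\frac i{i-1}\sum_{j:\,b_j\ge i}N_j. \]
For given entries, all the inner sums are maximised by placing the entries on largest levels in order. Two distinct level sizes, the larger of which is at least $N/2$, differ by at least $N/(2n)$. So any placement that fails to maximise an inner sum loses at least $\log(4/3)N/(2n)\ge N/(10n)$.

It remains to compare one $4$ with two $2$s when $q=3m+4$. The best placement of the former beats the best placement of the latter by
\[ (M_1-M_{m+2})\log\tfrac43+(M_{m+1}-M_{m+2})\log\tfrac32. \]
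This is zero if $m=0$ and $n$ is odd, and at least $N/(10n)$ otherwise.

Finally, adding a unit to a non-zero entry of an optimal profile for $q-1$ multiplies its weight by at least $(5/4)^{0.99N}\ge e^{N/5}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
We use Lov\'asz's form of the Kruskal--Katona theorem~\cite{Lov}: a family of $\binom xj$ sets of size $j\geq1$, where $x\ge j$ is real, has a lower shadow of size at least $\binom x{j-1}$.

Put $y=(x-j+1)/(n-j+1)$. Such a family has density $\nu\ge y^j$, and its shadow has density at least $\nu/y\ge\nu^{1-1/n}$. By complementation, the bound $\nu^{1-1/n}$ also holds for upper shadows. In particular, taking a shadow never decreases density.

Let $\mc U$ be the family of sets that strictly contain a member of $\mc A$. Let $p$ be the largest level in which $\mc U$ has density at most $1/2$. As $\partial^+(\mc V^-[p-1])=\mc U[p]$, the condition on $\mc V^-$ holds.

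If $Y\in\mc V^+[p+1]\cap\mc U$, then some lower neighbour of $Y$ contains a member of $\mc A$ and lies in $\mc G^+$. This is impossible for an antichain. So $\mc V^+[p+1]$ is disjoint from $\mc U[p+1]$, and it has density less than $1/2$ by the choice of $p$. Thus $p$ is balanced.

Now let $p$ be any balanced level, and let $\nu\le1/2$ be the density of $\mc V^-[p-1]$. Then $\|\mc G^-[p]\|\ge2^{1/n}\|\mc V^-[p-1]\|$. So the jumps between levels $p-1$ and $p$ contribute
\[ \|\mc G^-[p]\|-\|\mc V^-[p-1]\|\ge(1-2^{-1/n})\|\mc G^-[p]\|\ge\|\mc G^-[p]\|/(2n) \]
to $t$. The density of $\mc V^-\cup\mc G^-$ is non-decreasing up to level $p$. Together with the dual statements, this shows that $\Gamma$ has density at most $2nt/N$ in every level. Since $2^n\le2\sqrt nN$, we get $|\Gamma|\le4n^{3/2}t$.

For the last assertion we may assume by duality that $\nu>0$, so that $|\mc G^-[p]|\ge n/3$. If $\nu\le2^{-n/2}$, then $\|\mc G^-[p]\|\ge\sqrt2\,\|\mc V^-[p-1]\|$, whence $t\ge(1-2^{-1/2})n/3\ge n/12$. Otherwise $t\ge2^{-n/2}N/(2n)\ge n$.
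\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorems~\ref{thm:few} and~\ref{thm:many} determine the extremal families for every pair $(r,k)$ once $n$ is large. What remains open is how small $n$ may be.

For two and three colours, only a bounded number of values of $n-k$ are not covered. Our argument needs the sets near the top of the extremal family to have many upper neighbours, which fails for these values.

\begin{ques}
Does the conclusion of Theorem~\ref{thm:few} hold for all $2\le k\le n$, provided $n$ is larger than an absolute constant?
\end{ques}

We have not tried to optimise the exponent $7$ in Theorem~\ref{thm:many}. The optimal profile itself changes when $q$ reaches order $\sqrt n$, because it then pays to move labels from the outermost levels to the central ones. This suggests the correct range.

\begin{ques}
Does Theorem~\ref{thm:many} hold whenever $n\ge Cq^2$? For fixed $r\ge4$, large $n$ and all $k\le n$, is every extremal family a union of consecutive levels?
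\end{ques}

\end{document}
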